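\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp Ricci bounds for interacting Markov chains]{A spectral criterion and sharp Ricci curvature bounds\\ for interacting Markov chains}
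\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the entropic Ricci curvature of a reversible Markov chain from below in terms of one eigenvalue problem at each state. The bound contains the perturbative criterion of Erbar, Henderson, Menz and Tetali and needs no smallness assumption. For the Curie--Weiss model with $n$ spins we deduce that the curvature equals $2(1-\beta)+O(1/n)$ in the whole range $0\le\beta\le1$. We also show that Dobrushin's condition does not imply non-negative curvature, and that the random walk on $S_n$ generated by transpositions, or by any conjugacy class of bounded support, has curvature of order $1/(n\log n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

On a Riemannian manifold, a lower bound on the Ricci curvature is equivalent to a convexity property of the entropy along optimal transport. Erbar and Maas \cite{EM12} and Mielke \cite{Mi13} carried this point of view over to finite Markov chains, using a transport distance for which the chain is the gradient flow of the entropy \cite{Ma11}. A positive bound on the resulting \emph{entropic Ricci curvature} yields a modified logarithmic Sobolev inequality (MLSI), a transport-entropy inequality and exponential contraction of the semigroup.

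For interacting systems the size of this curvature is rarely known. Erbar, Maas and Tetali \cite{EMT15} and Fathi and Maas \cite{FM16} gave lower bounds for several particle systems on the complete graph. Erbar, Henderson, Menz and Tetali \cite{EHMT17} proved a general criterion for weakly interacting chains, and Pedrotti \cite{Pe23} improved their bounds for the Ising, Curie--Weiss and hard-core models by means of the coupling rates of Conforti \cite{Co22}. Two questions are left open in \cite{EHMT17}: the optimal bound for the Curie--Weiss model, and the order of the curvature of the random transposition shuffle.

In this paper we replace the criterion of \cite{EHMT17} by a spectral one, and we answer both questions, the first up to an error $O(1/n)$.

Consider an irreducible chain on a finite set $\cX$ with reversible measure $\pi$ and generator
\begin{equation}\label{eq:generator}
 L\psi(x)=\sum_{\delta\in G}c(x,\delta)\big(\psi(\delta x)-\psi(x)\big)\;,
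\end{equation}
where $G$ is a set of maps of $\cX$; see Section~\ref{sec:def} for the precise setting. A \emph{move} is a pair $e=(x,\delta)$ with $c(e)>0$. Its reverse is $\bar e=(\delta x,\delta^{-1})$ and its weight is $w(e)=c(e)\pi(x)=w(\bar e)$. Let $E_x$ be the set of moves starting at $x$. Following \cite{EHMT17}, put $q(x,\delta,\eta)=c(x,\delta)c(x,\eta)\pi(x)$ and, for $\eta\ne\delta,\delta^{-1}$,
\[
 q_*(x,\delta,\eta)=\min\big\{q(x,\delta,\eta),\,q(\delta x,\delta^{-1},\eta),\,q(\eta x,\delta,\eta^{-1}),\,q(\delta\eta x,\delta^{-1},\eta^{-1})\big\}\;.
\]
We set $q_*(x,\delta,\delta^{-1})=0$. For distinct moves $e=(x,\delta)$ and $f=(x,\eta)$ let $\Gamma(e,f)=(q-q_*)(x,\delta,\eta)$, and define
\begin{equation}\label{eq:gamma}
 \gamma(e)=\frac1{w(e)}\sum_{f\in E_x\setminus\{e\}}\Gamma(e,f)\;.
\end{equation}
We write $\Ric$ for the best lower bound on the entropic Ricci curvature of the chain.

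\begin{theorem}\label{thm:main-intro}
Suppose that the maps in $G$ commute. Let $\tau\ge1$, and let $\lambda$ be a non-negative function on the moves such that
\begin{equation}\label{eq:spectral}
 \sum_{\substack{e,f\in E_x\\ e\ne f}}\Gamma(e,f)\,\xi_e\xi_f\le\tau\sum_{e\in E_x}w(e)\big(c(\bar e)-\lambda(e)\big)\xi_e^2\qquad\text{for all }x\in\cX,\ \xi\in\R^{E_x}\;.
\end{equation}
Then
\begin{equation}\label{eq:main}
 \Ric\ge\min_e\left[\frac{c(e)+c(\bar e)-\tau\gamma(e)-\tau\gamma(\bar e)}2+\sqrt{\lambda(e)\lambda(\bar e)}\right]\;.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} below gives the same bound without commutativity. In the present notation, \cite[Thm.~1.1]{EHMT17} assumes that $\lambda(e):=c(\bar e)-\gamma(e)$ is non-negative and concludes that $\Ric\ge2\min\lambda$. Under this assumption \eqref{eq:spectral} holds with $\tau=1$ by diagonal dominance, and \eqref{eq:main} reads
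\[
 \Ric\ge\frac12\min_e\Big(\sqrt{\lambda(e)}+\sqrt{\lambda(\bar e)}\Big)^2\ge2\min\lambda\;.
\]
Theorem~\ref{thm:main-intro} goes further in two ways. It asks for a bound on the largest eigenvalue of a matrix instead of its row sums. Moreover, \eqref{eq:spectral} can always be met by increasing $\tau$, so the theorem applies at any strength of the interaction. The first improvement makes it sharp for the Curie--Weiss model up to the critical point.

\begin{theorem}\label{thm:CW-intro}
The Glauber dynamics \eqref{eq:glauber} for the Curie--Weiss model with $n$ spins at inverse temperature $\beta$ satisfies
\[
 \Ric=2(1-\beta)+O(1/n)\qquad\text{uniformly in }\beta\in[0,1]\;.
\]
The curvature is positive for $\beta\le1-1/n$. For fixed $\beta>1$ and large $n$ it lies between two negative constants.
\end{theorem}

For large $n$, positivity was known up to $\beta\approx0.284$ by \cite{EHMT17}, and up to $\beta=1/2$ by \cite{Pe23}, with the limiting bound $1-\beta+(1-2\beta)\ee^{-\beta}$. Erbar, Fathi and Schlichting \cite{EFS20} reached the critical temperature for the limiting non-linear equation, which describes the law of a single spin. Theorem~\ref{thm:CW-intro} concerns all probability measures on $\{-1,1\}^n$. We also enlarge the known range of positive curvature for the Ising model on $\Z^d$ and for the hard-core model.

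Ollivier's curvature of the heat-bath dynamics is positive under Dobrushin's condition \cite{Oll09}, a comparison made in \cite{EHMT17}, and Theorem~\ref{thm:CW-intro} suggests that the entropic curvature might be positive in that regime as well. This is false. For zero-field Ising models with $\sum_j|J_{ij}|\le b$ we prove positive curvature when $b\le0.41$, and we exhibit ferromagnets with $b=5/6$ and negative curvature. For the heat-bath dynamics with an external field, the curvature can be arbitrarily negative while the Dobrushin coefficient is arbitrarily small; see Proposition~\ref{prop:dobrushin}.

Our last result concerns random walks on the symmetric group. Here the curvature comes from terms which are discarded in the proof of Theorem~\ref{thm:main-intro}.

\begin{theorem}\label{thm:Sn-intro}
For each $k\ge2$ there is a constant $C_k$ with the following property. Let $n\ge2k+1$ and let $G$ be a conjugacy class of $S_n$ whose elements move exactly $k$ points. Then the walk with rates $c\equiv1/|G|$ on the group generated by $G$ satisfies
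\[
 \frac1{C_k\,n\log n}\le\Ric\le\frac{C_k}{n\log n}\;.
\]
\end{theorem}

For transpositions the known lower bound was $4/(n(n-1))$ \cite{EMT15,FM16}, while the MLSI constant is of order $1/n$ \cite{BT06}. Neither is the order of the curvature.

We do not determine the sign of the Curie--Weiss curvature at $\beta=1$, the exact Ising threshold between $0.41$ and $5/6$, or the best constants in Theorem~\ref{thm:Sn-intro}.

\medskip
\textbf{Organization:} Section~\ref{sec:prelim} fixes the setting and collects estimates for the logarithmic mean. Section~\ref{sec:approach} contains the proof of the criterion and a formula for Cayley graphs. The examples, including Theorems~\ref{thm:CW-intro} and~\ref{thm:Sn-intro}, are treated in Section~\ref{sec:examples}.

\section{Entropic Ricci curvature of Markov chains}\label{sec:prelim}

\subsection{The transport distance and Ricci bounds}\label{sec:def}

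We describe the chain by a \emph{mapping representation} \eqref{eq:generator}. This means that $G$ carries an involution $\delta\mapsto\delta^{-1}$ such that $\delta^{-1}\delta x=x$ and $c(x,\delta)\pi(x)=c(\delta x,\delta^{-1})\pi(\delta x)$ whenever $c(x,\delta)>0$. Any reversible chain can be written in this way, with $G$ the set of transpositions of $\cX$. A move $e=(x,\delta)$ has \emph{tail} $e^-=x$ and \emph{head} $e^+=\delta x$. For $e,f\in E_x$ we write $q(e,f)=c(e)c(f)\pi(x)$.

Let $\theta(s,t)=\int_0^1s^{1-p}t^p\dd p$ be the logarithmic mean. Given $\rho:\cX\to(0,\infty)$ and $\psi:\cX\to\R$, we abbreviate
\[
 g_e=\psi(e^+)-\psi(e^-)\;,\qquad v_e=\log\frac{\rho(e^+)}{\rho(e^-)}\;,\qquad\theta_e=\theta\big(\rho(e^-),\rho(e^+)\big)\;.
\]
The subscript $e$ has the same meaning for other functions of two variables, such as $\partial_1\theta$. Put
\[
 \cA(\rho,\psi)=\frac12\sum_ew(e)\,\theta_e\,g_e^2\;.
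\]
The squared distance $\cW^2$ between two probability densities with respect to $\pi$ is the infimum of $\int_0^1\cA(\rho_t,\psi_t)\dd t$ over the curves joining them which solve $\dot\rho(x)+\sum_{e\in E_x}c(e)\theta_eg_e=0$.

\begin{definition}[\cite{EM12}]
The entropic Ricci curvature $\Ric$ is the largest $\kappa\in\R$ such that the entropy $\cH(\rho)=\pi[\rho\log\rho]$ is $\kappa$-convex along all constant speed $\cW$-geodesics.
\end{definition}

\subsection{The Bochner-type inequality}

The Hessian of $\cH$ was computed in \cite{EM12}. After a summation by parts it takes the form
\begin{equation}\label{eq:B}
\begin{split}
 \cB(\rho,\psi)&=\sum_ew(e)\Big[\tfrac12g_e^2\,\partial_1\theta_e\,L\rho(e^-)+\theta_eg_e\,L\psi(e^-)\Big]=\sum_x\sum_{e,f\in E_x}q(e,f)B(e,f)\;,\\
 B(e,f)&=\tfrac12g_e^2\,\partial_1\theta_e\,\big(\rho(f^+)-\rho(f^-)\big)+\theta_eg_eg_f\;.
\end{split}
\end{equation}

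\begin{proposition}[{\cite[Thm.~4.5]{EM12}}]\label{prop:equiv}
We have $\Ric\ge\kappa$ if and only if $\cB(\rho,\psi)\ge\kappa\cA(\rho,\psi)$ for all strictly positive $\rho$ and all $\psi$.
\end{proposition}

Both sides are homogeneous of degree one in $\rho$, so $\rho$ need not be normalized. For $\psi=\log\rho$ we have $\theta_eg_e=\rho(e^+)-\rho(e^-)$ and $g_e^2\partial_1\theta_e=\ee^{v_e}-1-v_e$, whence
\begin{equation}\label{eq:logrho}
 \cA(\rho,\log\rho)=-\pi[\rho\,L\log\rho]\;,\qquad 2\cB(\rho,\log\rho)=\pi\Big[\frac{(L\rho)^2}\rho+L\rho\,L\log\rho\Big]\;.
\end{equation}

\subsection{Properties of the logarithmic mean}

Let $S(u)=\sinh(u)/u\ge1$ and $\ell(u)=S'(u)/S(u)=\coth u-1/u$. The function $\ell$ is odd, $|\ell|<1$, and $0<\ell'\le1/3$. The last bound follows by differentiating $\ell(u)=\sum_{j\ge1}2u/(u^2+j^2\pi^2)$. For $t=s\ee^{2u}$, direct computation gives
\begin{equation}\label{eq:theta}
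\begin{gathered}
 \theta=\sqrt{st}\,S(u)\;,\qquad s\,\partial_1\theta=\tfrac12\big(1-\ell(u)\big)\theta\;,\\
 s\,\partial_1\theta+t\,\partial_2\theta=\theta\;,\qquad\partial_1\theta+\partial_2\theta=\frac{\theta^2}{st}\;,
\end{gathered}
\end{equation}
where $\theta$ and its derivatives are evaluated at $(s,t)$. To quantify the concavity of $\theta$ we introduce
\begin{align*}
 D(s,t;s',t')&=s'\partial_1\theta(s,t)+t'\partial_2\theta(s,t)-\theta(s',t')\;,\\
 \Phi(s,t)&=\int_0^1p(1-p)s^{1-p}t^p\dd p\;.
\end{align*}
Like $\theta$, the function $\Phi$ is symmetric, increasing in each variable and homogeneous of degree one. The inequality $D\ge0$ is \cite[Lem.~2.2]{EM12}. Related quantitative bounds, derived from the same integral representation as below, appear in \cite{KLMP24}.

\begin{lemma}\label{lem:concave}
Let $s,t,s',t'>0$ and $v=\log(t'/s')-\log(t/s)$. Then
\begin{gather}
 \frac{\theta(s,t)}{6+|\log(t/s)|}\le\Phi(s,t)\le\theta(s,t)\;,\label{eq:Phi}\\
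 D(s,t;s',t')\ge\frac{\min\{1,v^2\}}6\max\Big\{\frac{s'}s,\frac{t'}t\Big\}\Phi(s,t)\ge\frac{\min\{1,v^2\}}6\,\Phi(s',t')\;.\label{eq:D}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:Phi} we may take $t=s\ee^{2u}$ with $u>0$. Then $\Phi=\frac14\sqrt{st}\,(S-S'')(u)=\theta\,\ell(u)/(2u)$, so the lower bound amounts to $\ell(u)\ge u/(3+u)$. This holds because $(3+u)(u\cosh u-\sinh u)-u^2\sinh u$ vanishes at $0$ and has derivative $(u\cosh u-\sinh u)+(u\sinh u-u^2\ee^{-u})\ge0$. The upper bound is clear.

With $a=s'/s$ and $b=t'/t$ we have
\[
 D=\int_0^1s^{1-p}t^p\big[(1-p)a+pb-a^{1-p}b^p\big]\dd p\;.
\]
By symmetry let $a\ge b$. The bracket equals $a\,(1-p+p\ee^{-|v|}-\ee^{-p|v|})$. The second factor increases with $|v|$. For $|v|\le1$ it is at least $p(1-p)v^2/(2\ee)$, since $\exp''\ge1/\ee$ on $[-1,0]$. This proves the first inequality in \eqref{eq:D}. The second follows from monotonicity and homogeneity of $\Phi$.
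\end{proof}

\section{A spectral approach to Ricci bounds}\label{sec:approach}

As in \cite{EHMT17}, we first remove from $\cB$ non-negative contributions attached to squares, and then compare the remaining off-diagonal terms with the diagonal ones. The first step is the Bochner--Bakry--\'Emery method of \cite{CDPP09,FM16}, combined with the decomposition into subgraphs from \cite{EMT15}. The new ingredient is Lemma~\ref{lem:three}, which is used in the second step.

\subsection{The contribution of squares}

For any two moves $e,f$ write $D(e,f)=D(\rho(e^-),\rho(e^+);\rho(f^-),\rho(f^+))$ and
\begin{align}
 P(e,f)&=\tfrac12g_e^2\big(D(e,f)+\theta_f-\theta_e\big)+\theta_eg_e(g_e-g_f)\;,\notag\\
 K(e,f)&=\theta_e(g_e-g_f)^2+g_f^2\,D(f,e)\ge0\;.\label{eq:K}
\end{align}
Clearly $P(\bar e,\bar f)=P(e,f)$. Collecting the coefficients of $\theta_e$ and $\theta_f$ we find
\begin{equation}\label{eq:PK}
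 P(e,f)+P(f,e)=\tfrac12\big(K(e,f)+K(f,e)\big)\;.
\end{equation}
If $e'$ is a move from $e^-$ to $f^-$ and $e''$ is a move from $e^+$ to $f^+$, then $g_{e'}-g_{e''}=g_e-g_f$, and the third identity in \eqref{eq:theta} gives
\begin{equation}\label{eq:BP}
 B(e,e')+B(\bar e,e'')=P(e,f)\;.
\end{equation}

A \emph{corner} is an unordered pair of distinct moves with the same tail. A \emph{square} is a sequence of moves $(e_i)_{i\in\Z/4\Z}$ such that each $\{e_i,\bar e_{i-1}\}$ is a corner.

\begin{lemma}\label{lem:square}
Every square satisfies $\sum_i\big[B(e_i,\bar e_{i-1})+B(\bar e_{i-1},e_i)\big]\ge0$.
\end{lemma}

\begin{proof}
Shifting the index in the second term and using \eqref{eq:BP}, the sum becomes $\sum_iP(e_i,\bar e_{i+2})$. Since $P(e_{i+2},\bar e_i)=P(\bar e_{i+2},e_i)$, it is non-negative by \eqref{eq:PK}.
\end{proof}

\subsection{A three-point inequality}

Put $\xi_e=\theta_e|g_e|/\sqrt{\rho(e^+)}$. By \eqref{eq:theta},
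\begin{equation}\label{eq:diag}
 B(\bar e,\bar e)=\tfrac12\big(\theta_eg_e^2+\xi_e^2\big)\;,\qquad\xi_e\,\xi_{\bar e}\ge\theta_eg_e^2\;.
\end{equation}
The off-diagonal estimate used in \cite{EHMT17} is $B(e,f)+B(f,e)\ge-B(\bar e,\bar e)-B(\bar f,\bar f)$. The case $\tau=1$ of the next lemma says that the term $\frac12(\xi_e^2+\xi_f^2)$ in this estimate can be replaced by the product $\xi_e\xi_f$.

\begin{lemma}\label{lem:three}
For all $e,f\in E_x$ and all $\tau\ge1$,
\begin{equation}\label{eq:three}
 B(e,f)+B(f,e)\ge-\frac\tau2\big(\theta_eg_e^2+\theta_fg_f^2\big)-\frac1\tau\,\xi_e\xi_f\;.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a scalar inequality.} By homogeneity and symmetry we may assume that $\rho(x)=1$, $\rho(e^+)=\ee^{2u}$ and $\rho(f^+)=\ee^{2v}$ with $u\ge v$. Set
\[
 a=\frac1{\theta_e}=1-u\big(1-\ell(u)\big)\;,\qquad b=\frac1{\theta_f}=1-v\big(1-\ell(v)\big)\;,
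\]
and $X=a+b$, $d=u+v$, $\Delta=\ell(u)-\ell(v)\in[0,2)$, $k=\tau-1$. Define
\begin{equation}\label{eq:p12}
\begin{aligned}
 p_1&=b+v\big(1-\ell(u)\big)=1-v\Delta=X-1+d\big(1-\ell(u)\big)\;,\\
 p_2&=a+u\big(1-\ell(v)\big)=1+u\Delta=X-1+d\big(1-\ell(v)\big)\;.
\end{aligned}
\end{equation}
We have $\partial_1\theta_e=\frac12(1-\ell(u))\theta_e$ and $\rho(f^+)-1=2v\theta_f$, and likewise with $e$ and $f$ exchanged. Hence the difference of the two sides of \eqref{eq:three}, divided by $\theta_e\theta_f$, equals
\[
 \tfrac12(p_1+kb)g_e^2+\tfrac12(p_2+ka)g_f^2+Xg_eg_f+\tau^{-1}\ee^{-d}|g_eg_f|\;.
\]
Next, $u-v-uv\Delta=ub-va=\frac12ab(\ee^{2u}-\ee^{2v})\ge0$. Therefore
\begin{equation}\label{eq:prod}
 p_1p_2=1+\Delta(ub-va)\ge1\;,\qquad ap_1+bp_2=X+p_1p_2-1\;.
\end{equation}
As $p_1+p_2=2+(u-v)\Delta>0$, both $p_1$ and $p_2$ are positive. It thus suffices to show that
\begin{equation}\label{eq:scalar}
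 \sqrt{(p_1+kb)(p_2+ka)}\ge X-\tau^{-1}\ee^{-d}\;.
\end{equation}

\emph{Step 2: the main estimate.} Let $p=\sqrt{p_1p_2}\ge1$ and $N=X-p$. We claim that
\begin{equation}\label{eq:N}
 N\le\big(\max\{0,1-d/2\}\big)^2\;.
\end{equation}
Write $p=\frac12(p_1+p_2)-\frac12(\sqrt{p_2}-\sqrt{p_1})^2$. From \eqref{eq:p12} and $p_2-p_1=d\Delta$ we get
\begin{equation}\label{eq:Nformula}
 N=1-d+\frac d2\big(\ell(u)+\ell(v)\big)+\frac{d^2\Delta^2}{2(\sqrt{p_1}+\sqrt{p_2})^2}\;.
\end{equation}
Since $\ell$ is odd and $\frac13$-Lipschitz, $|\ell(u)+\ell(v)|\le|d|/3$ and $u-v\ge3\Delta$. The latter gives
\[
 (\sqrt{p_1}+\sqrt{p_2})^2\ge3\Delta^2+2+2p\;.
\]
We check that $2+2p\ge3\Delta^2$. This is clear if $\Delta\le1$. If $\Delta>1$, then $u>0>v$. The numbers $\ell(u),\ell(-v)\in(0,1)$ have sum $\Delta$, so their product is at least $\Delta-1$. Consequently
\[
 p^2\ge\big(1+3\ell(-v)\Delta\big)\big(1+3\ell(u)\Delta\big)\ge3\Delta^2(3\Delta-2)\ge3\Delta^4\;,
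\]
where the last step uses $1\le\Delta\le2$, and so $2p\ge3\Delta^2$. Now \eqref{eq:Nformula} yields
\[
 N\le1-d+\frac{d^2}6+\frac{d^2}{12}=\Big(1-\frac d2\Big)^2\;,
\]
which is \eqref{eq:N} for $d\le2$.

Let $d\ge2$. Inserting the last expressions in \eqref{eq:p12} into the second identity in \eqref{eq:prod}, we obtain
\[
 p^2=(X-1)^2+d\big[a(1-\ell(u))+b(1-\ell(v))\big]\ge X^2+1-2a\ell(u)-2b\ell(v)\;.
\]
Since $a\le\ee^{-u}$, we have $a\ell(u)\le\max\{0,u\ee^{-u}/3\}<1/4$, and similarly $b\ell(v)<1/4$. Hence $N\le0$, and \eqref{eq:N} is proved.

\emph{Step 3: conclusion.} Put $z=N-\ee^{-d}/\tau$, so that the right side of \eqref{eq:scalar} is $p+z$. If $z\le0$ there is nothing to prove, so let $z>0$. By \eqref{eq:N} we have $N\le\ee^{-d}$, and thus $z\le kN/\tau$. We also have $z\le k$. For $d\ge0$ this follows from $N\le1$, and for $d\le0$ it follows from
\[
 N\le1-d+\frac{d^2}4\le2\ee^{-d/2}-1\le\tau+\frac{\ee^{-d}}\tau-1\;.
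\]
Together these bounds give $z(1+z)\le kN$. Using $p\ge1$ and \eqref{eq:prod}, we conclude that
\[
 2pz+z^2\le k(2p-1+N)\le k(p^2+p+N-1)=k(ap_1+bp_2)\;.
\]
Thus $(p+z)^2\le(p_1+kb)(p_2+ka)$, which is \eqref{eq:scalar}.
\end{proof}

\subsection{The spectral criterion}

Assign non-negative weights to the squares. For a corner $\{e,f\}$ let $R(e,f)$ be the total weight of the squares having this corner, counted with multiplicity. We call the weights \emph{admissible} if
\[
 \Gamma(e,f):=q(e,f)-R(e,f)\ge0
\]
for every corner, and we then define $\gamma$ by \eqref{eq:gamma}. The zero weights are always admissible.

\begin{theorem}\label{thm:main}
Consider any irreducible reversible chain with a mapping representation and admissible weights. If $\tau\ge1$ and $\lambda\ge0$ satisfy \eqref{eq:spectral}, then \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Split the off-diagonal terms of \eqref{eq:B} according to $q=R+\Gamma$. The part with $R$ is non-negative by Lemma~\ref{lem:square}. Applying \eqref{eq:diag}, Lemma~\ref{lem:three} and then \eqref{eq:spectral}, we get
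\begin{align*}
 \cB&\ge\sum_ew(e)c(\bar e)B(\bar e,\bar e)+\frac12\sum_x\sum_{e\ne f\in E_x}\Gamma(e,f)\big[B(e,f)+B(f,e)\big]\\
 &\ge\frac12\sum_ew(e)\Big[\big(c(\bar e)-\tau\gamma(e)\big)\theta_eg_e^2+c(\bar e)\xi_e^2\Big]-\frac1{2\tau}\sum_x\sum_{e\ne f\in E_x}\Gamma(e,f)\xi_e\xi_f\\
 &\ge\frac12\sum_ew(e)\Big[\big(c(\bar e)-\tau\gamma(e)\big)\theta_eg_e^2+\lambda(e)\xi_e^2\Big]\;.
\end{align*}
Average the terms belonging to $e$ and $\bar e$. By \eqref{eq:diag},
\[
 \tfrac12\big(\lambda(e)\xi_e^2+\lambda(\bar e)\xi_{\bar e}^2\big)\ge\sqrt{\lambda(e)\lambda(\bar e)}\;\theta_eg_e^2\;.
\]
The result follows from Proposition~\ref{prop:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-intro}]
To each triple $(x,\delta,\eta)$ with $\eta\ne\delta,\delta^{-1}$ and $q_*(x,\delta,\eta)>0$ associate the square
\[
 (x,\delta),\quad(\delta x,\eta),\quad(\eta\delta x,\delta^{-1}),\quad(\eta x,\eta^{-1})
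\]
with weight $q_*(x,\delta,\eta)/8$. The rotation $(x,\delta,\eta)\mapsto(\delta x,\eta,\delta^{-1})$ permutes these triples and preserves $q_*$. Hence a corner with $q_*>0$ occurs exactly twice in each of the four positions, and $R=q_*\le q$. So Theorem~\ref{thm:main} applies.
\end{proof}

The inequality $2\xi_e\xi_f\le\xi_e^2+\xi_f^2$ gives a version in which no eigenvalue has to be computed.

\begin{corollary}\label{cor:rows}
If $\tau\ge1$ and $\tau\ge\gamma(e)/c(\bar e)$ for all $e$, then \eqref{eq:main} holds with $\lambda(e)=c(\bar e)-\gamma(e)/\tau$.
\end{corollary}

Local eigenvalue problems are known to characterize the Bakry--\'Emery curvature of a graph \cite{CKLP22}; see \cite{CCZ26} for applications to spin systems. In general that curvature does not control the entropic one \cite{KLMP24}.

\subsection{Conjugacy-invariant Cayley graphs}

Let $\G$ be a finite group, let $G\subset\G\setminus\{1\}$ be closed under inversion and conjugation, and let the rates equal a constant $c$. We take $\pi$ uniform; irreducibility is not needed in this subsection. There are two ways of transporting a move along $\eta\in G$:
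\[
 T^1_\eta(x,\delta)=(\eta x,\delta)\;,\qquad T^2_\eta(x,\delta)=(\eta x,\eta\delta\eta^{-1})\;.
\]
They correspond to the two families of squares used in \cite{EHMT17}. We now keep their contribution.

\begin{lemma}\label{lem:cayley}
For $T=T^1$ and for $T=T^2$ we have
\[
 \cB(\rho,\psi)=\frac{c^2}{4|\G|}\sum_e\sum_{\eta\in G}K(e,T_\eta e)\;.
\]
\end{lemma}

\begin{proof}
As $\eta$ runs through $G$, the tail of $T_\eta e$ runs once through the neighbors of $e^-$, and its head runs once through the neighbors of $e^+$. By \eqref{eq:BP},
\[
 \sum_{e,\eta}P(e,T_\eta e)=2\sum_x\sum_{e,f\in E_x}B(e,f)\;.
\]
The map $(e,\eta)\mapsto(T_\eta e,\eta^{-1})$ is an involution, so by \eqref{eq:PK} the left side equals $\frac12\sum_{e,\eta}K(e,T_\eta e)$.
\end{proof}

Moves along which $\rho$ changes by a large factor are already controlled by the cyclic subgroups. Kamtue, Liu, M\"unch and Peyerimhoff \cite{KLMP24} showed, for abelian groups, that the finite order of the generators produces positive curvature. We need an estimate of this kind with an exponential weight.

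\begin{lemma}\label{lem:cycle}
If all elements of $G$ have order $r$, then for a constant $C$ depending only on $r$,
\[
 \sum_e\ee^{|v_e|}\Phi_eg_e^2\le C\sum_e\sum_{\eta\in G}K(e,T^1_\eta e)\;.
\]
\end{lemma}

\begin{proof}
The summand on the left is invariant under reversal, so it is enough to sum over moves $e=(x,\delta)$ with $v_e\ge0$ and $g_e\ne0$. Let $e_j=(\delta^jx,\delta)$, and replace the subscript $e_j$ by $j$. Since $g_0+\dots+g_{r-1}=0$, there is a smallest $j\in\{0,\dots,r-2\}$ such that
\[
 |v_{j+1}-v_j|>1\qquad\text{or}\qquad|g_{j+1}-g_j|>|g_j|/2\;.
\]
In passing from $e_i$ to $e_{i+1}$, the values of $\rho$ at the tail and at the head are multiplied by $\ee^{v_i}$ and $\ee^{v_{i+1}}$. If $|v_{j+1}-v_j|>1$, then \eqref{eq:D} gives $D(e_j,e_{j+1})\ge\ee^{v_j}\Phi_j/6$. Otherwise the second alternative holds and $\theta_{j+1}\ge\ee^{v_j-1}\Phi_j$. In both cases
\[
 K(e_{j+1},e_j)\ge\tfrac1{12}\,\ee^{v_j}\Phi_jg_j^2\;.
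\]
By minimality of $j$ we have $|g_j|\ge2^{-r}|g_0|$ and $v_i\ge v_0-r\ge-r$ for $i\le j$. In particular $\Phi_j\ge\ee^{-r^2}\Phi_0$. Hence $\ee^{v_0}\Phi_0g_0^2\le C K(e_{j+1},e_j)$. Finally, $e_j=T^1_{\delta^{-1}}e_{j+1}$, and each such term is used for at most $r$ moves $e$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Bounds for Ising models}

Let $J$ be a real symmetric $n\times n$ matrix with zero diagonal. On $\cX=\{-1,1\}^n$ consider $\pi(x)\propto\exp(\sum_{i<j}J_{ij}x_ix_j)$, and let $\delta_i$ flip the $i$-th spin. We use the Glauber dynamics studied in \cite{EHMT17,Pe23}, with rates
\begin{equation}\label{eq:glauber}
 c(x,\delta_i)=\sqrt{\pi(\delta_ix)/\pi(x)}=\ee^{-x_ih_i(x)}\;,\qquad h_i(x)=\sum_jJ_{ij}x_j\;.
\end{equation}
Note that $c(e)c(\bar e)=1$. For $i\ne j$, the quantity $q(x,\delta_i,\delta_j)$ depends on $(x_i,x_j)$ only through the factor $\ee^{-J_{ij}x_ix_j}$. For $e=(x,\delta_i)$ and $f=(x,\delta_j)$ we therefore have
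\begin{equation}\label{eq:Gamma-ising}
 \Gamma(e,f)=\pi(x)c(e)c(f)\big(1-\ee^{-2|J_{ij}|}\big)\one_{\{J_{ij}x_ix_j<0\}}\;.
\end{equation}

The following bound is independent of $n$ and holds at every temperature.

\begin{theorem}\label{thm:ising}
Suppose that $\sum_j|J_{ij}|\le b$ and $\ee^b\sum_j(1-\ee^{-2|J_{ij}|})\le a$ for all $i$. Then for all $\tau\ge\max\{1,a\ee^b\}$,
\begin{equation}\label{eq:ising}
 \Ric\ge1-\frac{\tau a}2+\sqrt{1-\frac{a\ee^b}\tau}\;.
\end{equation}
In particular $\Ric\ge\min\big\{\frac89,\frac43-\frac9{16}a^2\ee^b\big\}$, and $\Ric\ge0.03$ if $b\le0.41$.
\end{theorem}

\begin{proof}
All rates lie in $[\ee^{-b},\ee^b]$. By \eqref{eq:Gamma-ising}, each $j$ contributes to at most one of $\gamma(e)$ and $\gamma(\bar e)$, so $\gamma(e)+\gamma(\bar e)\le a$. Thus Corollary~\ref{cor:rows} applies. We have $c(e)+c(\bar e)\ge2$ and
\[
 \lambda(e)\lambda(\bar e)\ge1-\frac{c(e)\gamma(e)+c(\bar e)\gamma(\bar e)}\tau\ge1-\frac{a\ee^b}\tau\;,
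\]
which gives \eqref{eq:ising}. For the second claim take $\tau=\max\{1,\frac98a\ee^b\}$, and for the third take $a=2b\ee^b$.
\end{proof}

Upper bounds will come from product measures.

\begin{lemma}\label{lem:test}
Suppose that $\sum_j|J_{ij}|\le b$ for all $i$. Let $\mu(x)\propto\exp(\sum_it_ix_i)$ be a probability measure with $|t_i|\le1$. Put $\rho=\mu/\pi$, $\psi(x)=\frac12\sum_ix_i$ and $u_i=h_i-t_i$. Then
\begin{align*}
 \cA(\rho,\psi)&=\sum_i\frac{\mu[S(u_i)]}{2\cosh t_i}\;,\\
 \cB(\rho,\psi)&=\frac12\sum_i\mu\Big[S(u_i)^2+S(u_i)\frac{\cosh h_i}{\cosh t_i}\Big]\\
 &\qquad+\sum_{i,j}J_{ij}\frac{\mu\big[\frac12S'(u_i)\sinh u_j-S(u_i)\cosh u_j\big]}{\cosh t_i\cosh t_j}+O\Big(\sum_{i,j}J_{ij}^2\Big)\;,
\end{align*}
where the implicit constant depends only on $b$.
\end{lemma}

\begin{proof}
For $e=(x,\delta_i)$ we have $g_e=-x_i$ and $v_e=2x_iu_i$. By \eqref{eq:theta}, $w(e)\theta_e=\mu(x)\ee^{-t_ix_i}S(u_i)$. As $u_i$ does not depend on $x_i$, this gives the formula for $\cA$. With $f=(x,\delta_j)$ we find in the same way that $q(e,f)B(e,f)=\mu(x)\ee^{-t_ix_i-t_jx_j}F_{ij}$, where
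\[
 F_{ij}=\tfrac12x_j\big(S(u_i)-x_iS'(u_i)\big)\sinh u_j+x_iS(u_i)\big(x_j\cosh u_j-\sinh u_j\big)\;.
\]
For $i=j$, use $\mu[\ee^{-2t_ix_i}]=1$, $\mu[x_i\ee^{-2t_ix_i}]=-\tanh t_i$ and
\begin{equation}\label{eq:Sprime}
 S'(u)\sinh u=S(u)\big(\cosh u-S(u)\big)
\end{equation}
to obtain the first sum. For $i\ne j$, the factor $\ee^{-t_ix_i-t_jx_j}$ makes $(x_i,x_j)$ uniformly distributed, with total mass $1/(\cosh t_i\cosh t_j)$. These two spins enter $u_i$ only through $J_{ij}x_j$, and $u_j$ only through $J_{ij}x_i$. By Taylor's formula, the average of $F_{ij}$ over $(x_i,x_j)$ is
\[
 J_{ij}\big[\tfrac12S'(u_i)\sinh u_j-S(u_i)\cosh u_j\big]+O(J_{ij}^2)\;,
\]
where $u_i,u_j$ may be evaluated at any value of $(x_i,x_j)$. This gives the remaining terms.
\end{proof}

\subsubsection{The Ising model on $\Z^d$}

Take a finite subset of $\Z^d$, with $J_{ij}=\beta$ for nearest neighbors and $J_{ij}=0$ otherwise. Theorem~\ref{thm:ising} applies with $b=2d\beta$ and $a=2d(1-\ee^{-2\beta})\ee^{2d\beta}$.

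\begin{corollary}
If $d^2(1-\ee^{-2\beta})^2\ee^{6d\beta}<16/27$, then $\Ric$ is bounded below by a positive constant that does not depend on the volume.
\end{corollary}

In this notation, the bound of \cite{Pe23} is $1+\ee^{-b}-\frac32a$, under the condition $a\ee^b\le1$. It follows from \eqref{eq:ising} with $\tau=1$. For $d=2$ the corollary covers $\beta\le0.11$, compared with about $0.089$ in \cite{EHMT17} and $0.074$ in \cite{Pe23}. For every $d$ it covers $2d\beta\le0.41$, whereas both earlier thresholds for $2d\beta$ tend to about $0.284$ as $d\to\infty$.

\subsubsection{The Curie--Weiss model}

Let $n\ge2$, $\beta\ge0$ and $J_{ij}=\beta/n$ for $i\ne j$. Set
\[
 \beta_n=\frac n2\big(\ee^{2\beta/n}-1\big)\;.
\]

\begin{theorem}\label{thm:CW}
We have
\[
 \Ric\ge\begin{cases}2(1-\beta_n)&\text{if }\beta_n\le1\;,\\(1-\beta_n^2)\cosh\beta&\text{if }\beta_n\ge1\;.\end{cases}
\]
Conversely, $\Ric\le2(1-\beta)+O(1/n)$, uniformly for $\beta$ in bounded sets.
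\end{theorem}

\begin{proof}
If $x_i\ne x_j$, then $c(x,\delta_i)c(x,\delta_j)=\ee^{2\beta/n}$. So \eqref{eq:Gamma-ising} becomes
\[
 \Gamma(e,f)=\frac{2\beta_n}n\,\pi(x)\,\one_{\{x_i\ne x_j\}}\;.
\]
If $x$ has $k$ positive spins, the matrix $(\one_{\{x_i\ne x_j\}})$ is the adjacency matrix of a complete bipartite graph, with largest eigenvalue $\sqrt{k(n-k)}\le n/2$. Since $w(e)c(\bar e)=\pi(x)$, condition \eqref{eq:spectral} holds with
\[
 \tau=\max\{1,\beta_n\}\;,\qquad\lambda(e)=c(\bar e)\,(1-\beta_n/\tau)\;.
\]
For $e=(x,\delta_i)$ let $m=x_i\sum_{j\ne i}x_j$ and $z=\beta m/n$. Then $c(e)=\ee^{-z}$ and $\gamma(e)=\frac{\beta_n}n(n-1-m)\ee^z$. Reversing $e$ changes the sign of $m$, so
\[
 \gamma(e)+\gamma(\bar e)=\frac{2\beta_n}n\big[(n-1)\cosh z-m\sinh z\big]\le2\beta_n\cosh z\;.
\]
Theorem~\ref{thm:main-intro} now gives
\[
 \Ric\ge\min_{|z|\le\beta}\big[(1-\tau\beta_n)\cosh z\big]+1-\frac{\beta_n}\tau\;,
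\]
which is the lower bound.

For the upper bound apply Lemma~\ref{lem:test} with $t_i=0$. Then $u_i=h_i$, $|h_i|\le\beta$, $\mu[h_i^2]\le\beta^2/n$ and $\sum_{i,j}J_{ij}^2\le\beta^2$. Each integrand differs from its value at $h=0$ by $O(h_i^2+h_j^2)$. Hence $\cA=n/2+O(1)$ and $\cB=(1-\beta)n+O(1)$.
\end{proof}

The row sums of the matrix $(\one_{\{x_i\ne x_j\}})$ can be as large as $n-1$. This is why diagonal dominance stops at $\beta=1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:CW-intro}]
We have $\beta_n=\beta+O(1/n)$ for bounded $\beta$. In particular, if $\beta\le1<\beta_n$, then $1-\beta$ and $1-\beta_n^2$ are both $O(1/n)$. Moreover, $\beta_n<1$ for $\beta\le1-1/n$, because $\frac n2\log(1+\frac2n)>1-\frac1n$. All three assertions now follow from Theorem~\ref{thm:CW}.
\end{proof}

\subsubsection{Dobrushin's condition}

Let $I_{ij}$ be the largest change, in total variation, of the conditional law of spin $i$ that can be caused by flipping spin $j$. By the Dobrushin coefficient we mean the maximum of all row and column sums of $I$. Dobrushin's condition holds if it is less than $1$. For Ising models $I_{ij}\le\tanh|J_{ij}|$. Markov chains with positive Ollivier curvature and negative entropic curvature were constructed in \cite{KLMP24}. The following examples are ferromagnetic spin systems.

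\begin{proposition}\label{prop:dobrushin}\leavevmode
\begin{itemize}
\item[(i)] On a $\Delta$-regular bipartite graph let $J_{ij}=5/(6\Delta)$ for adjacent $i,j$ and $J_{ij}=0$ otherwise. The Dobrushin coefficient is at most $5/6$. If $\Delta$ is large enough, the dynamics \eqref{eq:glauber} has $\Ric\le-0.06$.
\item[(ii)] For every $M>0$ there is a ferromagnetic Ising model with external field whose Dobrushin coefficient is at most $1/M$ and whose heat-bath dynamics, with rates $c(x,\delta_i)=\pi(\delta_ix)/(\pi(x)+\pi(\delta_ix))$, has $\Ric\le-M$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $b=5/6$ and $t=\log2$, so that $\cosh t=5/4$ and $b\tanh t=1/2$. Apply Lemma~\ref{lem:test} with $t_i=\pm t$ on the two sides of the graph. Under $\mu$ the field $h_i$ has mean $\mp1/2$ and variance at most $1/\Delta$. So $u_i$ concentrates at $\mp u$, where $u=\frac12+\log2$. Also $\sum_{i,j}J_{ij}^2\le n/\Delta$. Using \eqref{eq:Sprime}, we find that as $\Delta\to\infty$, uniformly in the graph,
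\[
 \frac\cB\cA\longrightarrow S(u)\cosh t+\cosh\frac12-\frac b{\cosh t}\big(3\cosh u-S(u)\big)=\frac{23}{12}S(u)+\cosh\frac12-2\cosh u\;.
\]
Since $S(u)<1.255$, $\cosh\frac12<1.128$ and $\cosh u>1.8$, the limit is less than $-0.066$.

(ii) Consider the star with center $0$ and leaves $1,\dots,N$, and let
\[
 \pi(x)\propto\exp\Big(\sum_{j=1}^Nx_0x_j-h\sum_{j=0}^Nx_j\Big)\;.
\]
For fixed $N$ the Dobrushin coefficient tends to $0$ as $h\to\infty$, since every conditional probability of a positive spin does.

Write $c_0=c(\cdot,\delta_0)$, and let $L'$ be the part of $L$ that updates the leaves. Take $\psi=\one_{\{x_0=1\}}$ and $\rho$ independent of $x_0$. Only flips of $x_0$ have $g_e\ne0$, and for these $\theta_e=\rho(x)$ and $\partial_1\theta_e=1/2$. Given the leaves, $c_0^2$ and $c_0/2$ have the same conditional mean, namely the conditional variance of $\psi$. By \eqref{eq:B} and the self-adjointness of $L'$,
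\[
 \cA=\tfrac12\pi[\rho c_0]\;,\qquad\cB=\pi[\rho c_0^2]+\tfrac14\pi[c_0L\rho]=\cA+\tfrac14\pi[\rho\,L'c_0]\;.
\]
Let $\rho\pi$ tend to $\pi$ conditioned on all leaves being positive. Let $p$ and $p'$ be the conditional probabilities of $x_0=1$ when no leaf, respectively exactly one leaf, is negative. Let $c_\pm$ be the flip rate of a positive leaf when $x_0=\pm1$. We obtain
\[
 \Ric\le1+\frac{N(p-p')\big(pc_+-(1-p)c_-\big)}{4p(1-p)}\;.
\]
As $h\to\infty$ we have $p\to0$, $p'/p\to\ee^{-4}$ and $c_\pm\to1$, so the right side tends to $1-N(1-\ee^{-4})/4$. Choose first $N$ and then $h$ large.
\end{proof}

\subsection{Bounds for the hard-core model}

Consider a finite graph with maximum degree $\Delta\ge2$, and let $\Lambda\le\Delta$ be the largest eigenvalue of its adjacency matrix. Let $\cX$ be the family of independent sets and $\pi(x)\propto\nu^{|x|}$. Each particle is removed at rate $1$, and each allowed particle is added at rate $\nu$.

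\begin{theorem}
For all $\tau\ge\max\{1,\nu\Lambda\}$,
\[
 \Ric\ge\tfrac12(1+\nu-\tau\nu\Delta)+\sqrt{\nu(1-\nu\Lambda/\tau)}\;.
\]
In particular, if $\nu<1/(\sqrt{\Delta^2+4}-1)$, then $\Ric$ is bounded below by a positive constant depending only on $\nu$ and $\Delta$.
\end{theorem}

\begin{proof}
Let $\delta_i$ add or remove $i$ when the result is independent, and act as the identity otherwise. For every $x$ and every pair of vertices $i,j\notin x$ such that $x\cup\{i,j\}$ is independent, take one square through $x$, $x\cup\{i\}$, $x\cup\{i,j\}$, $x\cup\{j\}$, with weight $\nu^2\pi(x)$. This weight is the value of $q$ at each of its corners, so $\Gamma$ vanishes there. The only other corners consist of two additions at adjacent vertices, and for them $\Gamma=\nu^2\pi(x)$. Thus $\gamma\le\nu\Delta$ for additions and $\gamma=0$ for removals. Condition \eqref{eq:spectral} holds with $\lambda=1-\nu\Lambda/\tau$ for additions and $\lambda=\nu$ for removals, and Theorem~\ref{thm:main} gives the bound.

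For the last claim take $\tau=1$ if $\nu\Delta\le1$. Otherwise take $\tau=\nu\Delta/(1-\nu)$, which gives $2(1-\nu)\Ric\ge(1+\nu)^2-\nu^2(\Delta^2+4)$.
\end{proof}

The results of \cite{EHMT17,Pe23} require $\nu\Delta\le1$. In that range the bound of \cite{Pe23} is $\frac12(1+\nu-\nu\Delta)+\min\{\nu,1-\nu\Delta\}$, which follows from the case $\tau=1$.

\subsection{Conjugacy class walks on the symmetric group}

We turn to Theorem~\ref{thm:Sn-intro}. In this subsection all constants depend only on $k$, and $\supp\delta$ is the set of points moved by $\delta$. The class $G$ is closed under inversion. As $n\ge5$, it generates $S_n$ or $A_n$. In the second case the walk on $S_n$ consists of two isomorphic copies of the walk on $A_n$, and $\cA$ and $\cB$ are sums over the two copies. In both cases $\Ric$ is therefore the infimum of $\cB/\cA$ over functions on $S_n$.

The lower bound rests on a local estimate for pairs of generators whose supports share exactly one point. We call such generators \emph{linked}.

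\begin{lemma}\label{lem:block}
Let $G$ be a conjugacy class of $S_{2k-1}$ whose elements move exactly $k$ points. Let $\cK$ be the sum of $K(e,T^1_\eta e)+K(e,T^2_\eta e)$ over all moves $e=(x,\delta)$ and all $\eta\in G$ linked to $\delta$. Then $\sum_e\Phi_eg_e^2\le C\cK$ for all $\rho>0$ and all $\psi$.
\end{lemma}

\begin{proof}
Suppose not. By homogeneity there are a move $e=(x,\delta)$ and a sequence of pairs $(\rho,\psi)$ along which $\Phi_e=g_e=1$ and $\cK\to0$. Write $f\sim f'$ if $f'$ equals $T^1_\eta f$ or $T^2_\eta f$ for some $\eta$ linked to the generator of $f$. This relation is symmetric, and $K(f,f')\to0$ whenever $f\sim f'$. Call a move $f$ \emph{good} if
\[
 g_f\to1\;,\qquad\rho(f^-)/\rho(e^-)\to1\;,\qquad\rho(f^+)/\rho(e^+)\to1\;.
\]
The move $e$ is good. For any good $f$ we have $\theta_f\ge\Phi_f\to1$, so by \eqref{eq:K},
\begin{equation}\label{eq:neighbor}
 g_{f'}\to1\qquad\text{whenever $f$ is good and }f\sim f'\;.
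\end{equation}

\emph{Step 1: if $f$ is good, $f\sim f'\sim f''$, and $f''$ has the same tail as $f$, then $f''$ is good.} By \eqref{eq:K} and \eqref{eq:neighbor}, both $D(f',f)$ and $D(f',f'')$ tend to $0$. The first fact and \eqref{eq:D} give $v_{f'}-v_f\to0$. Hence
\[
 \frac{\rho(f^-)}{\rho((f')^-)}\,\Phi_{f'}=\Phi\big(\rho(f^-),\rho(f^-)\ee^{v_{f'}}\big)\to1\;.
\]
Since $(f'')^-=f^-$, the first inequality in \eqref{eq:D}, applied to $D(f',f'')$, now gives $v_{f''}-v_{f'}\to0$. Thus $\rho((f'')^+)/\rho(f^+)\to1$, and $\theta_{f''}\ge\Phi_{f''}\to1$. Finally, $K(f'',f')\to0$ yields $g_{f''}\to1$.

\emph{Step 2: every move with the same tail or the same head as a good move is good.} Let $f=(y,\zeta)$ be good, $i\in\supp\zeta$ and $j\notin\supp\zeta$. Choose $\eta\in G$ with $\supp\eta\cap\supp\zeta=\{i\}$ and $\eta(i)=j$. Step~1 applies to $f'=T^2_\eta f$ and
\[
 f''=T^1_{\eta^{-1}}f'=(y,\eta\zeta\eta^{-1})=\big(y,(i\,j)\zeta(i\,j)\big)\;.
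\]
So we may replace any point of the support by any point outside it. Three such replacements exchange two points of the support. Hence we reach the whole conjugacy class, and all moves with tail $y$ are good. The statement for heads follows by applying this to $\bar e$ and $-\psi$ in place of $e$ and $\psi$.

\emph{Step 3: contradiction.} Let $\eta$ be linked to $\delta$ and $f=T^1_\eta e=(\eta x,\delta)$. By \eqref{eq:neighbor}, $g_f\to1$. On the other hand, $(x,\eta)$ has the same tail as $e$, and $\bar f$ has the same head as $(x,\eta)$. By Step~2, $\bar f$ is good, so $g_f\to-1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:Sn-intro}]
For every set $I$ of $2k-1$ points and every coset $S_Ix$, the moves $(y,\delta)$ with $y\in S_Ix$ and $\supp\delta\subset I$ form a copy of the Cayley graph in Lemma~\ref{lem:block}. Each move lies in $m=\binom{n-k}{k-1}$ copies. A move together with a linked generator lies in exactly one. Summing Lemma~\ref{lem:block} over the copies, adding Lemma~\ref{lem:cycle} and using Lemma~\ref{lem:cayley}, we get
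\[
 \frac{c^2}{n!}\sum_e\big(m+\ee^{|v_e|}\big)\Phi_eg_e^2\le C\,\cB\;.
\]
By \eqref{eq:Phi},
\[
 \big(m+\ee^{|v_e|}\big)\Phi_e\ge\frac{m+\ee^{|v_e|}}{6+|v_e|}\,\theta_e\ge\frac m{6+\log m}\,\theta_e\;.
\]
The last step is clear for $|v_e|\le\log m$, and for larger $|v_e|$ it holds because $\ee^v/(6+v)$ increases on $[0,\infty)$. Since $\cA=\frac c{2\,n!}\sum_e\theta_eg_e^2$, we obtain
\[
 \Ric\ge\frac{c\,m}{C(6+\log m)}\;.
\]
It remains to note that $c=1/|G|\ge n^{-k}$ and that $m$ is of order $n^{k-1}$.
\end{proof}

For the upper bound we use the Ewens measure with parameter $n$. For a permutation $\alpha$ of a finite set $I$, let $|\alpha|$ be $|I|$ minus the number of cycles of $\alpha$. Let $\mu$ be the probability measure on $S_n$ with $\mu(\sigma)\propto n^{-|\sigma|}$. Denote by $\sigma_I\in S_I$ the permutation obtained by deleting the points outside $I$ from the cycles of $\sigma$. By the consistency of the Ewens measures \cite[Sec.~3.1]{Pi06},
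\begin{equation}\label{eq:ewens}
 \mu(\sigma_I=\alpha)=n^{-|\alpha|}\prod_{i=0}^{|I|-1}\Big(1+\frac in\Big)^{-1}\;.
\end{equation}

\begin{lemma}\label{lem:ustat}
Let $U(\sigma)=\binom nk^{-1}\sum_{|I|=k}h_I(\sigma_I)$, where $|h_I(\alpha)|\le Cn^{|\alpha|}$ for all $\alpha\in S_I$. Then $\mu[U]=O(1)$ and $\Var_\mu(U)=O(1/n)$.
\end{lemma}

\begin{proof}
Write $h_I$ for $h_I(\sigma_I)$. By \eqref{eq:ewens}, $\mu[|h_I|]=O(1)$. Let $|I\cap I'|=j$. For $\alpha\in S_{I\cup I'}$ let $z(\alpha)$ be the number of cycles of $\alpha$ that meet both $I$ and $I'$. Then
\[
 |\alpha_I|+|\alpha_{I'}|-|\alpha|=j-z(\alpha)\;,
\]
so the event $\sigma_{I\cup I'}=\alpha$ contributes $O(n^{j-z(\alpha)})$ to $\mu[h_Ih_{I'}]$.

If $j\ge1$, then $z(\alpha)\ge1$ for every $\alpha$, and $\Cov_\mu(h_I,h_{I'})=O(n^{j-1})$. The proportion of pairs $(I,I')$ with this value of $j$ is $O(n^{-j})$. If $j=0$, the permutations with $z(\alpha)=0$ are those in $S_I\times S_{I'}$. By \eqref{eq:ewens} they contribute $\mu[h_I]\mu[h_{I'}]+O(1/n)$. The others contribute $O(1/n)$, so the covariance is $O(1/n)$. Averaging over $(I,I')$ gives the claim.
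\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:Sn-intro}]
Let $\rho=\mu/\pi$, and let $d\ge1$ be the common value of $|\delta|$ on $G$. If $\supp\delta=I$, then $(\delta\sigma)_I=\delta\sigma_I$, and the cycles that avoid $I$ are the same for $\sigma$ and $\delta\sigma$. Hence $|\sigma|-|\delta\sigma|=|\sigma_I|-|\delta\sigma_I|$. It follows that
\[
 \frac{L\rho}\rho=U-1\;,\qquad L\log\rho=\Big(\frac{U'}n-d\Big)\log n\;,
\]
where $U$ and $U'$ are of the form considered in Lemma~\ref{lem:ustat}. Their kernels are the averages, over $\delta\in G$ with $\supp\delta=I$, of
\[
 n^{|\alpha|-|\delta\alpha|}\qquad\text{and}\qquad n\big(d+|\alpha|-|\delta\alpha|\big)\;.
\]
Both are $O(n^{|\alpha|})$, the second because it vanishes at the identity. Moreover, $\mu[U-1]=\pi[L\rho]=0$. By \eqref{eq:logrho} and Lemma~\ref{lem:ustat},
\begin{align*}
 \cA(\rho,\log\rho)&=\big(d+O(1/n)\big)\log n\;,\\
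 2\cB(\rho,\log\rho)&=\Var_\mu(U)+\frac{\log n}n\Cov_\mu(U,U')=O(1/n)\;.
\end{align*}
This proves $\Ric\le C/(n\log n)$ for large $n$. The finitely many remaining cases are absorbed in the constant.
\end{proof}

The test function in this proof is $\psi=\log\rho$. So the best constant in the convex entropy decay inequality of \cite{CDPP09}, which is the restriction of $\cB\ge\kappa\cA$ to such pairs, is also of order $1/(n\log n)$.

\end{document}
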